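\documentclass[11pt,leqno]{amsart}
\usepackage{times,amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notarem}[equation]{Notation and Remarks}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\tu}{\widetilde{U}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\ismax}{\operatorname{Iso}^{\max}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The heat trace expansion for orbifolds]{An elementary derivation of the
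heat trace expansion for orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dryden, Gordon, Greenwald, and Webb expressed the small-time expansion of the
heat trace of a closed Riemannian orbifold as a sum of integrals over its strata.
We give a short proof of their theorem in which no heat kernel is constructed or
used, either on the orbifold or on a manifold. Green's formula and Parseval's
identity reduce the trace to Gaussian integrals in single charts, Taylor's theorem
expands these integrals, and a count of orbits distributes the terms among the
strata. The proof covers all closed orbifolds, good or bad, and does not assume
Donnelly's fixed point expansion. It also allows a smooth weight in the trace.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Near each of its points, a Riemannian \emph{orbifold} looks like a small
Riemannian ball divided by a finite group of isometries. The points at which this
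group is nontrivial are singular, and they fall into manifolds called
\emph{strata}. A closed orbifold has a Laplace spectrum
$\lambda_1\le\lambda_2\le\cdots$, and much of what is known about the influence of
the strata on the spectrum comes from the behavior of the heat trace
$\sum_j e^{-\lambda_jt}$ for small $t$.

For manifolds, the expansion of the heat trace goes back to S.~Minakshisundaram
and \AA.~Pleijel \cite{MP}. H.~Donnelly found the contribution of the fixed point
set of an isometry \cite{D1}, and then treated \emph{good} orbifolds, the global
quotients of manifolds by discrete groups \cite{D2}. E.~Dryden, C.~Gordon,
S.~Greenwald, and D.~Webb \cite[Theorem 4.8]{DGGW} obtained the expansion for every
closed orbifold, with one series for each stratum. They stratify the orbifold by
means of its frame bundle, patch local parametrices into a global one, and correct
it to a heat kernel by a convolution series. They then rerun Donnelly's argument,
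which rests on the Morse lemma, with cut-off functions inserted. K.~Gittins
et al.\ \cite{GGK} follow the same plan for differential forms.

Other routes are known. One can localize to a chart by finite propagation speed
\cite{CGT}, as X.~Ma does for orbifolds \cite{Ma}. This calls on the wave equation
and elliptic estimates, and afterwards on the manifold heat kernel and its
expansion off the diagonal. K.~Richardson \cite{Ric} works in the wider setting of
Riemannian foliations. R.~Ponge and H.~Wang \cite{PW} derive the fixed point
expansion from the Volterra pseudodifferential calculus.

Our purpose is to prove the theorem of \cite{DGGW} with none of this machinery.
Let $H_t$ be the usual approximate solution of the heat equation issuing from a
point $p$, cut off so that it lives in one chart, and let $\varphi_j$ be the
normalized eigenfunctions. We compute the $L^2$-norm of $H_t$ twice:
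\[
H_{2t}(p)\ \approx\ \|H_t\|^2\ \approx\ \sum_j e^{-2\lambda_jt}\varphi_j(p)^2 .
\]
The first relation is Green's formula and the second is Parseval's identity. Thus
an error estimate in $L^2$ already gives the pointwise asymptotics, and $H_t$ never
has to be patched to another chart or corrected to an exact solution. What remains
is a Gaussian integral for each element of the chart group. We show that, up to a
power of $t$, it is a smooth even function of $\sqrt t$. Apart from calculus and
local Riemannian geometry, the only input is the existence of the basis
$\{\varphi_j\}$, which the statement of the theorem presupposes.

Several of the ideas are borrowed. Writing the heat kernel at time $2t$ as an inner
product of kernels at time $t$ is a standard device (see \cite{Gri}). So is
Duhamel's $L^2$ estimate for approximate solutions, which J.~Roe \cite[Chapter
7]{Roe} combines with Sobolev estimates to compare a parametrix with the heat
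kernel. We have not seen the two joined as above to dispense with the kernel.
Weighted traces, and the use of Taylor's theorem in rescaled normal variables, are
familiar from \cite[Chapter 6]{BGV}, \cite{Gil}, and \cite{PW}. The orbit count is
the one that \cite{DGGW} carries out for finite global quotients, and it is close
to T.~Kawasaki's bookkeeping in \cite{Kaw}.

Section \ref{sec.strata} describes the strata by linear algebra and counts orbits.
Section \ref{sec.local} contains the two computations of $\|H_t\|^2$. The theorem
is stated and proved in Section \ref{sec.trace}. Section \ref{sec.apps}, which the
proof does not need, recovers the known formulas for the first coefficients.

\section{Linear charts and their strata}\label{sec.strata}

\begin{notarem}\label{nota.orb}
Throughout, $\O$ is a closed Riemannian orbifold of dimension $n$. It need not be
good or orientable, and it may have mirrors. In a chart $(\tu,G,\pi)$, the finite
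group $G$ acts effectively by isometries on the connected manifold $\tu$, and $\pi$
identifies $G\backslash\tu$ with an open set $U\subset\O$. Compatibility of charts
will be used in the following form: any two lifts of a point of $\O$, in the same
chart or in different ones, have neighborhoods related by an isometry that commutes
with the projections and conjugates one stabilizer onto the other.

A function $f$ on $\O$ is smooth if its lifts $\tf=f\circ\pi$ are smooth. The
Laplacian $\Delta=-\operatorname{div}\operatorname{grad}$ is computed on lifts, and
$\int_\O f=|G|^{-1}\int_{\tu}\tf$ when $f$ is supported in $U$. All integrals are
taken with respect to Riemannian measure, which in dimension zero is counting
measure. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and
norm of $L^2(\O)$. A partition of unity gives Green's formula
\[
\ip{\Delta f}{g}=\int_\O\nabla f\cdot\nabla g=\ip{f}{\Delta g},
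\qquad f,g\in C^\infty(\O).
\]
\end{notarem}

\begin{dfn}\label{def.linear}
Call a geodesic ball $M$ \emph{convex} if it is a normal neighborhood of each of
its points, with minimizing radial geodesics. Small balls are convex, and
$d(x,y)^2$ is smooth on $M\times M$. Given $p\in\O$, restrict a chart to a small
convex ball about a lift of $p$, replace the group by the stabilizer of that lift,
and use normal coordinates. Then $\tu$ is a ball about $0$ in $\R^n$, carrying a
possibly curved metric, and $G$ is a subgroup of $O(n)$ acting linearly. We call
this a \emph{linear chart centered at $p$}.

For $a\in\tu$, let $G_a$ be the stabilizer of $a$, and let $V_a$ be the subspace of
$\R^n$ fixed by $G_a$. For $\g\in G$, the fixed point set $\Fix(\g)$ is the
intersection of $\tu$ with a subspace.
\end{dfn}

\begin{dfn}\label{def.strata}
The \emph{isotropy type} of $\pi(a)$ is the conjugacy class in $O(n)$ of the group
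$G_a$, acting on $T_a\tu$ with an orthonormal basis. The \emph{strata} of $\O$ are
the connected components of the sets of points of a given type. We write
$|\Iso(N)|$ for the order of $G_a$ when $\pi(a)$ lies in the stratum $N$, and call
$N$ \emph{singular} if this order exceeds one. Finally, set
\[
\ismax(a)=\{\g\in G_a:\ \dim\Fix(\g)=\dim V_a\}.
\]
This set may be empty.
\end{dfn}

By the next lemma, $\ismax(a)$ consists of those $\g\in G_a$ for which the lifted
stratum through $a$ is open in $\Fix(\g)$. So these notions are the ones in
\cite[Section 2]{DGGW}.

\begin{lem}\label{lem.strata}
In a linear chart, $\pi$ maps a neighborhood of $a$ in $V_a$ homeomorphically onto
a neighborhood of $\pi(a)$ in its stratum. All other points $x$ near $a$ have
$\dim V_x>\dim V_a$. Moreover, $\O$ has finitely many strata.
\end{lem}

\begin{proof}
Let $D$ be a Euclidean ball about $a$ so small that $\sigma D\cap D=\emptyset$ for
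$\sigma\in G\setminus G_a$. For $x\in D$ we have $G_x\subset G_a$, with equality
exactly when $x\in V_a$. Hence a point $x\in D\setminus V_a$ has isotropy of
smaller order, and $V_x$ contains both $V_a$ and $x$. At all points of the
connected set $D\cap V_a$, the stabilizer acts by the same matrices. These points
therefore have the same type, since subgroups of $O(n)$ that are conjugate in
$GL(n,\R)$ are conjugate in $O(n)$. As $\pi(D)=G_a\backslash D$ is open and $G_a$
fixes $V_a$ pointwise, the first two assertions follow.

The points with a given stabilizer, if there are any, form a ball in a subspace
with finitely many proper subspaces removed. This set has finitely many components,
each of which maps into one stratum. Finitely many linear charts cover $\O$.
\end{proof}

Each stratum is thus a Riemannian manifold, for which the maps in Lemma
\ref{lem.strata} are isometries. The nonsingular strata are those of dimension
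$n$, and their union has full measure.

\begin{lem}\label{lem.count}
Let $(\tu,G,\pi)$ be a linear chart. For each $\g\in G$, let $\beta_\g$ be a
continuous function of compact support on $\Fix(\g)$. Suppose that $\beta$ is a
function on $\O$ that vanishes off $U$ and satisfies
$\beta(\pi(a))=\sum_{\g\in\ismax(a)}\beta_\g(a)$ for all $a\in\tu$. Then $\beta$ is
integrable on each stratum, and for each $\ell$,
\[
\frac1{|G|}\sum_{\dim\Fix(\g)=\ell}\ \int_{\Fix(\g)}\beta_\g
=\sum_{\dim N=\ell}\frac1{|\Iso(N)|}\int_N\beta .
\]
\end{lem}

\begin{proof}
Let $X=\{a\in\tu:\dim V_a=\ell\}$. By Lemma \ref{lem.strata}, $X$ coincides with
$V_a$ near each of its points $a$, and $\pi$ is a local isometry from $X$ onto the
part of the $\ell$-dimensional strata lying in $U$.

Suppose that $\dim\Fix(\g)=\ell$ and $a\in\Fix(\g)$. Then
$V_a\cap\tu\subset\Fix(\g)$. So either $a\in X$ and $\g\in\ismax(a)$, or $a$ lies
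in one of finitely many subspaces of dimension less than $\ell$. The second case
occurs on a null set of $\Fix(\g)$. Conversely, if $a\in X$, every element of
$\ismax(a)$ has an $\ell$-dimensional fixed point set. The left side is therefore
$|G|^{-1}\int_X\beta\circ\pi$, and this integral converges absolutely. It equals
the right side because a point of $N\cap U$ has $|G|/|\Iso(N)|$ lifts.
\end{proof}

\section{Localization of the eigenfunction expansion}\label{sec.local}

\begin{notarem}\label{nota.spec}
Fix an orthonormal basis $\{\varphi_j\}$ of $L^2(\O)$ consisting of smooth real
functions with $\Delta\varphi_j=\lambda_j\varphi_j$ and
$0\le\lambda_1\le\lambda_2\le\cdots$. Such a basis exists for the same reason as on
a manifold (cf.\ \cite{Chi}). Rellich's lemma, applied in finitely many charts,
shows that $H^1(\O)\subset L^2(\O)$ is compact, so the form $\int_\O|\nabla f|^2$
has an orthonormal basis of weak eigenfunctions. Averaging test functions over $G$
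shows that their lifts are weak eigenfunctions on $\tu$, and hence smooth.
\end{notarem}

\begin{notarem}\label{nota.u}
We recall the functions $u_i$ of \cite{MP}; see also \cite[III.E]{BGM}. On a convex
ball $M$, write $r=d(x,y)$, let $\theta(x,y)$ be the volume density at $x$ in normal
coordinates about $y$, and set $\Gamma(t,x,y)=(4\pi t)^{-n/2}e^{-r^2/4t}$. With all
space derivatives taken in $x$, the product rule gives
\[
(\partial_t+\Delta)(\Gamma u)=\Gamma\cdot
\bigl(\partial_tu+t^{-1}\theta^{-1/2}\,r\partial_r(\theta^{1/2}u)+\Delta u\bigr).
\]
Define smooth functions on $M\times M$ by $u_0=\theta^{-1/2}$ and
\[
u_i(x,y)=-\theta(x,y)^{-1/2}\int_0^1s^{i-1}
(\theta^{1/2}\Delta u_{i-1})(x_s,y)\,ds,\qquad i\ge1,
\]
where $s\mapsto x_s$ is the geodesic from $y$ to $x$. Then
$(i+r\partial_r)(\theta^{1/2}u_i)=-\theta^{1/2}\Delta u_{i-1}$. Consequently, the
function
\[
h_m(t,x,y)=\Gamma(t,x,y)\sum_{i=0}^mt^iu_i(x,y)
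\]
satisfies
\begin{equation}\label{eq.hm}
(\partial_t+\Delta)h_m=t^m\,\Gamma\,\Delta u_m .
\end{equation}
Note that $u_0(y,y)=1$, and that the $u_i$ are preserved by local isometries. In
particular, $u_i(x,x)$ defines a smooth function on $\O$.
\end{notarem}

\begin{prop}\label{prop.local}
Let $(\tu,G,\pi)$ be a linear chart, let $\Omega$ be a ball about $0$ with compact
closure in $\tu$, and let $m\ge n$. Then as $t\to0^+$, uniformly for $y\in\Omega$,
\[
\sum_je^{-\lambda_jt}\,\tphi_j(y)^2=\sum_{\g\in G}h_m(t,y,\g y)+O(t^{m-n}).
\]
\end{prop}

\begin{proof}
Fix a radial function $\chi\in C_c^\infty(\tu)$, with $0\le\chi\le1$, that equals
one on a neighborhood of $\overline\Omega$. Let $y\in\Omega$ and $p=\pi(y)$. The
function
\[
x\longmapsto\chi(x)\sum_{\g\in G}h_m(t,x,\g y)
\]
is $G$-invariant, so it is the lift of a smooth function $H_t$ on $\O$ that
vanishes off $U$. Set $F_t=(\partial_t+\Delta)H_t$. We claim that for $0<s\le1$,
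with $C$ independent of $y$,
\begin{equation}\label{eq.three}
\sup_\O|F_s|\le Cs^{m-n/2},\qquad \int_\O|H_s|\le C,\qquad
\lim_{s\to0^+}\ip{H_s}{g_s}=g_0(p),
\end{equation}
the last for any $g$ that is continuous on $[0,\delta]\times\O$ for some
$\delta>0$.

The first bound follows from \eqref{eq.hm}: the terms in which $\chi$ is
differentiated are supported a fixed distance from $\Omega$, which contains every
$\g y$, and so are exponentially small. For the other two assertions, invariance
under $G$ gives
\[
\ip{H_s}{g_s}=\int_{\tu}\chi(x)\,h_m(s,x,y)\,\widetilde g_s(x)\,dx,\qquad
\int_\O|H_s|\le\int_{\tu}\chi(x)\,|h_m(s,x,y)|\,dx .
\]
The substitution $x=\exp_y(\sqrt s\,z)$ turns these into integrals of uniformly
bounded functions against $(4\pi)^{-n/2}e^{-|z|^2/4}dz$, and dominated convergence
gives the limit. This proves \eqref{eq.three}. Now let $t\le\frac12$.

\smallskip
\emph{First computation of $\|H_t\|$.} For $0<s\le t$, Green's formula and
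\eqref{eq.three} give
\[
\frac{d}{ds}\ip{H_s}{H_{2t-s}}=\ip{F_s}{H_{2t-s}}-\ip{H_s}{F_{2t-s}}
=O(t^{m-n/2}).
\]
Integrating over $(0,t]$, we obtain
\begin{equation}\label{eq.first}
\|H_t\|^2=H_{2t}(p)+O(t^{m+1-n/2}).
\end{equation}
In particular, $\|H_t\|=O(t^{-n/4})$.

\smallskip
\emph{Second computation of $\|H_t\|$.} By Green's formula, the derivative of
$e^{\lambda_js}\ip{H_s}{\varphi_j}$ is $e^{\lambda_js}\ip{F_s}{\varphi_j}$.
Integrating over $(0,t]$, we obtain
\[
\ip{H_t}{\varphi_j}-e^{-\lambda_jt}\varphi_j(p)
=\int_0^te^{-\lambda_j(t-s)}\ip{F_s}{\varphi_j}\,ds .
\]
Since $\lambda_j\ge0$, the Cauchy--Schwarz and Bessel inequalities bound the sum
over $j$ of the squares of the right side by
$t\int_0^t\|F_s\|^2ds=O(t^{2m+2-n})$. Parseval's identity and the triangle
inequality in $\ell^2$ now give
\begin{equation}\label{eq.second}
\Bigl(\sum_je^{-2\lambda_jt}\varphi_j(p)^2\Bigr)^{1/2}=\|H_t\|+O(t^{m+1-n/2}).
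\end{equation}

Square \eqref{eq.second} and apply \eqref{eq.first}. The resulting error is
$O(t^{m+1-3n/4})$, and $H_{2t}(p)=\sum_\g h_m(2t,y,\g y)$. Replacing $t$ by $t/2$
proves the proposition.
\end{proof}

\section{Derivation of the trace asymptotics}\label{sec.trace}

\begin{notarem}\label{nota.fermi}
Let $\g$ be an isometry of an $n$-dimensional convex ball $M$ that fixes the
center. It is linear in normal coordinates, so $W=\Fix(\g)$ is a connected, totally
geodesic submanifold. Let $\ell=\dim W$ and $q=n-\ell$. For $a\in W$, let $\nu_a$
be the normal space of $W$ at $a$, and let $A$ be the restriction of $\g_*$ to
$\nu_a$. Then $I-A$ is invertible.

Near $W$ we write $x=\exp_av$ with $v\in\nu_a$, so that $\g x=\exp_a(Av)$. The
volume element is $dx=\psi(a,v)\,dv\,da$, where $\psi$ is smooth and $\psi(a,0)=1$.
In normal coordinates about $a$, the metric is Euclidean up to terms of second
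order, so $d(x,\g x)^2=|v-Av|^2+O(|v|^3)$. By Taylor's formula with integral
remainder,
\begin{equation}\label{eq.Q}
d(x,\g x)^2=Q_{a,v}(v),\qquad Q_{a,0}(w)=|w-Aw|^2,
\end{equation}
where $Q_{a,v}$ is a quadratic form on $\nu_a$ depending smoothly on $(a,v)$. The
form $Q_{a,0}$ is positive definite.
\end{notarem}

\begin{dfn}\label{def.bk}
Let $f\in C^\infty(M)$ and $m\ge0$. For $w\in\nu_a$ and small $\e\in\R$, put
$x=\exp_a(\e w)$ and
\[
E(a,\e,w)=e^{-Q_{a,\e w}(w)/4}\,f(x)\,\psi(a,\e w)\sum_{i=0}^m\e^{2i}u_i(x,\g x).
\]
This function is smooth, even at $\e=0$. For $k\le m$, define
\begin{equation}\label{eq.bk}
b_k(\g,f,a)=\frac{(4\pi)^{-q/2}}{(2k)!}\int_{\nu_a}
\frac{\partial^{2k}E}{\partial\e^{2k}}(a,0,w)\,dw ,
\end{equation}
and let $b_k(\g,a)=b_k(\g,1,a)$. The integrand is a polynomial in $w$ times
$e^{-|w-Aw|^2/4}$, and it is the same for all $m\ge k$.
\end{dfn}

For $\e\neq0$, the exponent in $E$ is $-d(x,\g x)^2/4\e^2$. Hence $b_k(\g,f,a)$
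depends only on the germs at $a$ of the metric, $\g$, and $f$, and it is preserved
by isometries. It is linear in $f$. If $\g$ is the identity, then $q=0$ and
$b_k(\g,f,a)=f(a)u_k(a,a)$. We verify in Remark \ref{rem.don} that the $b_k(\g,a)$
are Donnelly's functions.

\begin{dfn}\label{def.IN}
Let $N$ be a stratum and $f\in C^\infty(\O)$. For $p\in N$, choose a lift $a$ of
$p$ in a linear chart and set
\[
b_k(N,f,p)=\sum_{\g\in\ismax(a)}b_k(\g,\tf,a).
\]
By \ref{nota.orb} and the invariance just noted, the choice is immaterial. Define
the formal series
\[
I_N(f)=(4\pi t)^{-\dim N/2}\sum_{k=0}^\infty t^k\int_Nb_k(N,f,p)\,dp,
\qquad I_N=I_N(1),
\]
and
\[
I_0=(4\pi t)^{-n/2}\sum_{k=0}^\infty t^k\int_\O u_k(x,x)\,dx .
\]
\end{dfn}

\begin{thm}[{\cite[Theorem 4.8]{DGGW}}]\label{thm.main}
Let $\O$ be a closed Riemannian orbifold of dimension $n$, and let $S(\O)$ be the
set of its singular strata. As $t\to0^+$,
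\begin{equation}\label{eq.main}
\sum_je^{-\lambda_jt}\ \sim\ I_0+\sum_{N\in S(\O)}\frac{I_N}{|\Iso(N)|}.
\end{equation}
The integrals on the right converge absolutely, and the expansion has the form
$(4\pi t)^{-n/2}\sum_{j\ge0}c_jt^{j/2}$.
\end{thm}

\begin{rem}\label{rem.weight}
We will prove more. For every $f\in C^\infty(\O)$,
\begin{equation}\label{eq.weight}
\int_\O f\sum_je^{-\lambda_jt}\varphi_j^2\ \sim\ \sum_N\frac{I_N(f)}{|\Iso(N)|},
\end{equation}
where $N$ now runs over all the strata. The weighted statement is the easier one to
prove, because it is linear in $f$ and can be checked one chart at a time.
\end{rem}

\begin{lem}\label{lem.taylor}
In the setting of \ref{nota.fermi}, the center of $M$ has a neighborhood
$\Omega_\g$ with the following property. For $f\in C_c^\infty(\Omega_\g)$, the
functions $b_k(\g,f,\cdot)$ are smooth and compactly supported on $W$, and for
every $m$,
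\[
\int_Mf(x)\,h_m(t,x,\g x)\,dx
=(4\pi t)^{-\ell/2}\Bigl(\sum_{k=0}^mt^k\int_Wb_k(\g,f,a)\,da+O(t^{m+1})\Bigr).
\]
\end{lem}

\begin{proof}
Identify the spaces $\nu_a$ with $\R^q$ by a local orthonormal frame. By the
inverse function theorem, $(a,v)\mapsto\exp_av$ maps a product $W_0\times D$
diffeomorphically onto a neighborhood $\Omega_\g$ of the center. Here $W_0$ is open
in $W$ and $D$ is a ball about $0$ in $\R^q$. We take both so small that
$Q_{a,v}(w)\ge c|w|^2$ on $W_0\times D$ for some $c>0$. Then
$W\cap\Omega_\g=W_0$ by \eqref{eq.Q}, so $b_k(\g,f,\cdot)$ vanishes off $W_0$.

Since $f$ has compact support in $\Omega_\g$, setting $E=0$ when $\e w\notin D$
makes $E$ smooth on $W_0\times\R\times\R^q$, with compact support in $a$. For
$|\e|\le1$, each derivative of $E$ in $(a,\e)$ is bounded by a polynomial in $|w|$
times $e^{-c|w|^2/4}$. Therefore
\[
\Phi(a,\e)=(4\pi)^{-q/2}\int_{\R^q}E(a,\e,w)\,dw
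\]
is smooth for $|\e|<1$. It is even in $\e$, because $E(a,-\e,-w)=E(a,\e,w)$. By
Taylor's theorem and \eqref{eq.bk}, uniformly in $a$,
\begin{equation}\label{eq.Phi}
\Phi(a,\sqrt t)=\sum_{k=0}^mt^k\,b_k(\g,f,a)+O(t^{m+1}),
\end{equation}
and the coefficients are smooth and compactly supported. On the other hand, the
substitution $v=\sqrt t\,w$ gives
\begin{equation}\label{eq.fiber}
\int_Df(x)\,h_m(t,x,\g x)\,\psi(a,v)\,dv=(4\pi t)^{-\ell/2}\,\Phi(a,\sqrt t),
\qquad x=\exp_av.
\end{equation}
Integrate \eqref{eq.fiber} over $W_0$ and apply \eqref{eq.Phi}.
\end{proof}

\begin{rem}\label{rem.don}
The theorem in \cite{DGGW} is stated in terms of the functions of \cite{D1}.
Donnelly obtains these as the coefficients in the expansion of the fiber integral
on the left of \eqref{eq.fiber}, taken over a small disk with $f=1$. He evaluates
them in Morse coordinates on the fiber; the recipe is reproduced in
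\cite[Section 2]{Wan}. Replacing $1$ by a cut-off function equal to one near $a$
changes the fiber integral by an exponentially small amount, by \eqref{eq.Q}. The
coefficients of an asymptotic expansion are unique, so \eqref{eq.Phi} and
\eqref{eq.fiber} show that his functions equal our $b_k(\g,a)$ at every point.
(Writing $u_i(\g x,x)$ for $u_i(x,\g x)$ amounts to replacing $\g$ by $\g^{-1}$,
which permutes $\ismax(a)$.) Thus $I_0$ and $I_N$ are exactly the series of
\cite{DGGW}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm.main}]
For each point of $\O$, take a linear chart $(\tu,G,\pi)$ centered there. Choose a
ball $\Omega$ about $0$, with compact closure in $\tu$, that lies in $\Omega_\g$
for every $\g\in G$. Finitely many of the sets $\pi(\Omega)$ cover $\O$. Both sides
of \eqref{eq.weight} are linear in $f$, so by a partition of unity we may assume
that $f$ is supported in one of these sets.

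Let $m\ge n$. We apply Proposition \ref{prop.local}, then Lemma \ref{lem.taylor},
and then Lemma \ref{lem.count} with $\beta_\g=b_k(\g,\tf,\cdot)$. Up to errors
$O(t^{m-n})$, they give in turn
\begin{align*}
\int_\O f\sum_je^{-\lambda_jt}\varphi_j^2
&=\frac1{|G|}\sum_{\g\in G}\int_{\tu}\tf(y)\,h_m(t,y,\g y)\,dy\\
&=\frac1{|G|}\sum_{\g\in G}(4\pi t)^{-\dim\Fix(\g)/2}
  \sum_{k=0}^mt^k\int_{\Fix(\g)}b_k(\g,\tf,a)\,da\\
&=\sum_N\frac{(4\pi t)^{-\dim N/2}}{|\Iso(N)|}
  \sum_{k=0}^mt^k\int_Nb_k(N,f,p)\,dp,
\end{align*}
and the last integrals converge absolutely. Since $m$ is arbitrary,
\eqref{eq.weight} follows.

Now take $f=1$. The left side of \eqref{eq.weight} is $\sum_je^{-\lambda_jt}$. On a
nonsingular stratum, $\ismax(a)$ consists of the identity and
$b_k(N,1,p)=u_k(p,p)$, so these strata together contribute $I_0$. This proves
\eqref{eq.main}. Finally, there are finitely many strata, and each power
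$t^{k-\dim N/2}$ equals $t^{-n/2}t^{j/2}$ with $j=2k+n-\dim N\ge0$.
\end{proof}

\section{Applications}\label{sec.apps}

Formula \eqref{eq.bk} is also convenient for computation. We use it to recover
Donnelly's first two coefficients \cite[Theorem 5.1]{D1}, on which the applications
in \cite{DGGW} rest.

In the setting of \ref{nota.fermi}, let $B=(I-A)^{-1}$. Choose orthonormal bases
$\{e_\alpha\}$ of $T_aW$ and $\{e_i\}$ of $\nu_a$. Latin indices are normal, and
repeated indices are summed. Let $\tau$ and $\rho$ denote the scalar and Ricci
curvatures, and let $R$ be the curvature tensor, signed so that $R(v,v',v,v')$ is
the sectional curvature when $v,v'$ are orthonormal.

\begin{prop}\label{prop.b01}
We have $b_0(\g,a)=|\det B|$ and
\[
b_1(\g,a)=|\det B|\Bigl(\tfrac16\tau+\tfrac16\rho_{kk}
+\tfrac13R_{ikjh}(B_{ik}B_{jh}+B_{ih}B_{jk})
-R_{i\alpha j\alpha}B_{is}B_{js}\Bigr).
\]
\end{prop}

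\begin{proof}
We use $u_1(a,a)=\tau/6$ and the classical expansions below, in which $O_k$ denotes
terms of order at least $k$ in $(v,v')$:
\begin{align*}
d(\exp_av,\exp_av')^2&=|v-v'|^2-\tfrac13R(v,v',v,v')+O_5,\\
u_0(\exp_av,\exp_av')&=1+\tfrac1{12}\rho(v-v',v-v')+O_3,\\
\psi(a,v)&=1-\tfrac12R(v,e_\alpha,v,e_\alpha)-\tfrac16R(v,e_k,v,e_k)+O_3 .
\end{align*}
The last comes from the Jacobi equation and the fact that $W$ is totally geodesic.
Put $w=Bz$, so that $Aw=w-z$ and $dw=|\det B|\,dz$. For $f=1$ and fixed $w$, we find
$E=e^{-|z|^2/4}(1+\e^2P+O(\e^3))$, where
\[
P=\tfrac16\tau+\tfrac1{12}\rho(z,z)+\tfrac1{12}R(w,z,w,z)
-\tfrac12R(w,e_\alpha,w,e_\alpha)-\tfrac16R(w,e_k,w,e_k).
\]
The measure $(4\pi)^{-q/2}e^{-|z|^2/4}dz$ has mass one, which gives $b_0$. Under
this measure, $z_sz_k$ has mean $2\delta_{sk}$, and $z_sz_kz_tz_h$ has mean
$4(\delta_{sk}\delta_{th}+\delta_{st}\delta_{kh}+\delta_{sh}\delta_{kt})$. The
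third term of $P$ therefore has mean
\[
\tfrac13R_{ikjh}(B_{ik}B_{jh}+B_{ih}B_{jk})+\tfrac13R_{ikjk}B_{is}B_{js}.
\]
The second summand cancels the mean of the last term of $P$, and the remaining
terms give the formula for $b_1$.
\end{proof}

\begin{exa}
Let $n=2$, and let $K$ be the Gauss curvature at $a$. For a rotation through the
angle $2\omega$, where $0<\omega<\pi$, the matrix $B$ has diagonal entries $\frac12$
and off-diagonal entries $\pm\frac12\cot\omega$. Proposition \ref{prop.b01} gives
\[
b_0=\frac1{4\sin^2\omega},\qquad b_1=\frac{K}{8\sin^4\omega}.
\]
For a reflection, $B=\frac12$, so $b_0=\frac12$ and $b_1=K/8$. These are the values
used for cone points, corner reflectors, and mirrors in \cite[Section 5]{DGGW}.
\end{exa}

\end{document}
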